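\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\tp}[1]{\,{}^{\mathrm{t}}#1}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Quantum dilogarithm matrices in the irrationality problem
for basic hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $1/q$ be an integer of absolute value at least two. Zudilin raised the
problem of proving the irrationality of basic hypergeometric series with
generic rational parameters and with $q$-Pochhammer symbols in the numerators.
We solve it for the series that he singled out, and for all series with $r$
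factors in the numerator, at most $r+e$ in the denominator and the Gaussian
factor $q^{en(n-1)/2}$, where $e\ge r(r-1)/2$. Such a series is irrational
unless it terminates or telescopes. We also prove that a non-zero product
$\prod_nR(q^n)$, where $R\in\QQ(x)$ has degree at most two, is irrational
unless it telescopes. This is false in degree three. A third result is the
irrationality of the ratio of Heine's series at $z$ and $qz$. The proofs use
the minors of a dressing matrix which, as in Takasaki's treatment of the
generalized conifolds, intertwines a diagonal matrix with a difference
operator of finite order.
\end{abstract}

\begin{flushleft}
Mathematics Subject Classification: 11J72, 33D15, 39A13
\end{flushleft}

\section{Introduction}

Throughout this paper, $p$ is an integer with $|p|\ge2$, $q=1/p$, and
$(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$. We are concerned with the values of
\begin{equation}
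 \Phi(z)=\sum_{n=0}^\infty
 \frac{(a_1;q)_n\cdots(a_r;q)_n}{(c_1;q)_n\cdots(c_N;q)_n}
 \left((-1)^nq^{n(n-1)/2}\right)^ez^n,\qquad N=r+e,
 \label{Phi}
\end{equation}
for rational $a_i$, $c_j$ and $z$. When $c_N=q$, this is the basic
hypergeometric series ${}_r\phi_{N-1}$.

The case $r=0$ has been studied thoroughly since Tschakaloff
\cite{Tsch,Stihl,Bez88,AKV}. Factors in the numerator are a serious obstacle
to the methods of these papers. Zudilin \cite{Zud16} proved the irrationality
of the generalized $q$-logarithm, which is essentially the case $r=1$, $e=0$,
$c_1=qa_1$. He deduced the irrationality of
\begin{equation}
 \mathcal{F}_p(x,y,z)=\sum_{n=0}^\infty
 \frac{(q;q)_n}{(qx;q)_n(qy;q)_n}(-1)^nq^{n(n-1)/2}z^n
 \label{Zudilin}
\end{equation}
on the surface $z=xy$, for $0<|x|,|y|<1$. In Section 6 of that paper, he
pointed out that no method was available for series like (\ref{Zudilin})
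when the parameters are generic. Particular $q$-series continue to be treated
by explicit approximations \cite{KY}, but we know of no answer to this
question.

We shall show that (\ref{Phi}) is irrational, unless it terminates or
telescopes, whenever
\begin{equation}
 e\ge r(r-1)/2.
 \label{range}
\end{equation}
For generic parameters, the $N+1$ numbers
$1,\Phi(z),\Phi(qz),\ldots,\Phi(q^{N-1}z)$ are even linearly independent over
$\QQ$. The range (\ref{range}) contains (\ref{Zudilin}) with three independent
parameters. It also contains Fine's series $\sum_nz^n(a;q)_n/(c;q)_n$, all
${}_1\phi_s$, and all ${}_2\phi_s$ with $s\ge2$. Heine's series ${}_2\phi_1$
lies just outside. For this series we prove that the values at $z$ and $qz$
are linearly independent.

The same argument applies to the infinite products
\begin{equation}
 \prod_{n=0}^\infty\frac{B(q^n)}{C(q^n)},\qquad
 B,C\in\QQ[x],\quad B(0)=C(0)=1.
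 \label{product}
\end{equation}
The case of degree one goes back to Lototsky \cite{Lot} and B\'ezivin
\cite{Bez88}. For $\deg B=2$ and $C=1$, irrationality is stated by Zhou and
Lubinsky \cite{ZL} under sign conditions on the coefficients. To our
knowledge, the later papers \cite{Bun,AV} draw conclusions about sets of
several products, and quotients of two quadratic polynomials have not been
treated. We shall determine all rational values of (\ref{product}) with
$\deg B,\deg C\le2$: they come from telescoping products. This bound on the
degree is best possible.

Our matrix notation follows Takasaki's work \cite{Tak} on topological string theory.
There, products of vertex operators are replaced by triangular infinite
matrices, namely by quantum dilogarithms of the shift matrix. Such a dressing
matrix has infinitely many non-zero diagonals. Nevertheless it transforms the
diagonal matrix $q^\Delta$ into a quotient of difference operators of finite
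order. We attach a dressing matrix with the same property to each of our
numbers. If the number is rational, the finite order relation carries
rationality from this initial value to a whole infinite matrix. It also forces
certain minors of that matrix to be non-zero. Two explicit factorizations of
the matrix then give incompatible upper and lower bounds for these minors. The
Toda flows of \cite{Tak} are not needed.

Determinants of growing size have a long history in such problems. Ours are
interpolation determinants in the sense of Laurent \cite{Lau}. Hankel
determinants were applied to $q$-series in \cite{Bez98,KRVZ,Zud16} and to
classical constants in \cite{Zud17,Fau}. Lemma \ref{lem:zero} below is a zero
estimate of Shidlovskii's type; see \cite{AMV} for such estimates in the
$q$-difference setting. No result of these papers is used in the proofs.

Section 2 rewrites the series and products as solutions of $2\times2$
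$q$-difference systems, and Section 3 introduces the infinite matrices.
A non-zero minor is found in Section 4. It is estimated in Section 5, which
leads to a numerical criterion for linear independence. Section 6 verifies the
criterion in three cases. The theorems are collected in Section 7. Appendix A
checks that generic parameters do not lead to rational solutions.

\section{Series and products as $q$-difference systems}

Let $N\ge1$. We consider the system
\begin{equation}
 G(x)=M(x)G(qx),\qquad M(x)=M_0+M_1x+\cdots+M_Nx^N,
 \label{system}
\end{equation}
where the $M_k$ are rational $2\times2$ matrices and
\[
 G(x)=\tp{(G_1(x),G_2(x))}=\sum_{n\ge0}g_nx^n,\qquad
 g_n=\tp{(g_{1,n},g_{2,n})}\in\QQ^2.
\]
We put $g_n=0$ for $n<0$. The system is equivalent to
\begin{equation}
 (p^n-M_0)g_n=\sum_{k=1}^Np^kM_kg_{n-k}.
 \label{recursion}
\end{equation}

\begin{lemma}\label{lem:decay}
There is a constant $K\ge1$ such that
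$\|g_n\|\le K^{n+1}|q|^{n^2/2N}$ for all $n\ge0$. In particular, $G$ is entire.
\end{lemma}

\begin{proof}
For large $n$, (\ref{recursion}) gives
$\|g_n\|\le K_0|q|^n\max_{1\le k\le N}\|g_{n-k}\|$ with a constant $K_0$.
For $k\le N$ we have $n+(n-k)^2/2N\ge n^2/2N$. The bound follows by induction
if $K\ge K_0$ is large enough to cover the initial terms.
\end{proof}

We call the solution $G$ \emph{admissible} if
\begin{itemize}
\item $\det M(q^b)\ne0$ for all integers $b\ge0$, and $G(0)\ne0$;
\item $G_1$ and $G_2$ are linearly independent over $\QQ(x)$.
\end{itemize}
In this case $G(q^b)\ne0$ for all $b\ge0$. Indeed, a zero at $q^b$ would
produce zeros at $q^{b+1},q^{b+2},\ldots$, which accumulate at $0$.
We write $e$ for the order of $\det M(x)$ at $x=0$. We write $\nu$ for the
largest integer $n\ge0$ such that $p^n$ is an eigenvalue of $M_0$. It exists
because $M_0g_0=g_0$.

For $C\in\QQ[x]$ with $C(0)=1$, let
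\[
 \Gamma_C(x)=\prod_{i=0}^\infty C(q^ix).
\]
This is a product of $\deg C$ quantum dilogarithms $(cx;q)_\infty$. Its Taylor
coefficients are rational, since $\Gamma_C(x)=C(x)\Gamma_C(qx)$.
We shall use three systems.

\paragraph{(i) Series.}
Let $B,C,H\in\QQ[x]$ satisfy
\begin{equation}
 \deg B,\ \deg C\le N,\qquad C(0)=1,\qquad B(q^b)C(q^b)\ne0\quad(b\ge0),
 \label{BC}
\end{equation}
and let $F\in\QQ[[x]]$ be a solution of
\begin{equation}
 C(x)F(x)=B(x)F(qx)+H(x).
 \label{F-eq}
\end{equation}
Suppose first that $\deg H\le N$. Then (\ref{system}) holds for
\begin{equation}
 G=\Gamma_C\begin{pmatrix}F\\1\end{pmatrix},\qquad
 M=\begin{pmatrix}B&H\\0&C\end{pmatrix}.
 \label{sys-series}
\end{equation}
By Lemma \ref{lem:decay}, $F=G_1/G_2$ is meromorphic in the plane and regular
at $x=1$. The solution $G$ is admissible if $F$ is not a rational function, and
$e$ is the order of $B$ at $0$.

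The case $\deg H>N$ reduces to this one. Let $k=\deg H$ and write
$F=F_0+x^k\tilde F$ with a polynomial $F_0$ of degree less than $k$. Then
\[
 C(x)\tilde F(x)-q^kB(x)\tilde F(qx)
 =x^{-k}\bigl(H(x)-C(x)F_0(x)+B(x)F_0(qx)\bigr)
\]
is a polynomial of degree at most $N$. Passing from $F$ to $\tilde F$ affects
neither the rationality of the function nor that of its value at $1$.

To obtain (\ref{Phi}), assume that $z\ne0$, that $|z|<1$ if $e=0$, and that no
$a_i$ or $c_j$ belongs to $\{1,p,p^2,\ldots\}$. Put
\begin{equation}
 B(x)=z(-x)^e\prod_{i=1}^r(1-a_ix),\qquad C(x)=\prod_{j=1}^N(1-c_jx).
 \label{BC-Phi}
\end{equation}
For $w=\sum_kw_kx^k\in\QQ[x]$, the series
\begin{equation}
 F(x)=\sum_{n=0}^\infty w(q^nx)\prod_{i=0}^{n-1}\frac{B(q^ix)}{C(q^ix)}
 \label{F-series}
\end{equation}
converges locally uniformly away from the zeros of $\Gamma_C$. It solves
(\ref{F-eq}) with $H=Cw$. Since $B(0)q^n\ne1$, this equation determines the
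Taylor coefficients of $F$ recursively, and they are rational. Moreover,
\begin{equation}
 F(1)=\sum_kw_k\Phi(q^kz).
 \label{F(1)}
\end{equation}
When $w=1$, the terms $t_n$ of (\ref{Phi}) satisfy
$t_n=F(q^n)t_n-F(q^{n+1})t_{n+1}$. We say that (\ref{Phi}) \emph{telescopes}
if this $F$ is a rational function.

\paragraph{(ii) Products.}
If $B,C$ satisfy (\ref{BC}) and $B(0)=1$, then (\ref{system}) holds for
\begin{equation}
 G=\tp{(\Gamma_B,\Gamma_C)},\qquad M=\diag(B,C).
 \label{sys-product}
\end{equation}
Here $M_0$ is the unit matrix, and $G_1(1)/G_2(1)$ is the product
(\ref{product}).

\paragraph{(iii) Heine's series.}
Let
\[
 \phi(z)={}_2\phi_1(a_1,a_2;c;q,z)
 =\sum_{n=0}^\infty\frac{(a_1;q)_n(a_2;q)_n}{(c;q)_n(q;q)_n}z^n.
\]
The ratio of consecutive terms shows that
\[
 (1-z)\phi(z)=\bigl(1+pc-(a_1+a_2)z\bigr)\phi(qz)+(a_1a_2z-pc)\phi(q^2z).
\]
Hence (\ref{system}) holds, with $N=1$, for
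\begin{equation}
\begin{gathered}
 G(x)=(zx;q)_\infty\begin{pmatrix}\phi(zx)\\ \phi(qzx)\end{pmatrix},\\
 M(x)=\begin{pmatrix}1+pc-(a_1+a_2)zx&a_1a_2zx-pc\\1-zx&0\end{pmatrix}.
\end{gathered}
\label{sys-Heine}
\end{equation}
The determinant is $\det M=(1-zx)(pc-a_1a_2zx)$.

\section{Passage to infinite matrices}

In Sections 3--5, $G$ is a fixed admissible solution. We use the following
matrices, with rows and columns indexed by $0,1,2,\ldots$:
\[
 \Delta=\diag(0,1,2,\ldots),\qquad
 \Lambda=(\delta_{i+1,n})_{i,n},\qquad S=(q^{nb})_{n,b}.
\]
They satisfy $q^{-\Delta}\Lambda q^\Delta=q\Lambda$ and $\Lambda S=Sq^\Delta$.
The \emph{dressing matrix} of $G$ is
\begin{equation}
 W=\begin{pmatrix}G_1(\Lambda)\\G_2(\Lambda)\end{pmatrix}
  =(g_{j,n-i})_{(j,i),\,n}.
\end{equation}
Its rows are labelled by the pairs $(j,i)$ with $j=1,2$ and $i\ge0$.
A finitely supported row vector can be identified with a pair of polynomials
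$A(x)=(A_1(x),A_2(x))$. Its product with $W$ is the sequence of Taylor
coefficients of $A(x)G(x)$. The system (\ref{system}) now reads
\begin{equation}
 Wq^{-\Delta}=LW,\qquad L=M(\Lambda)q^{-\Delta},
 \label{intertwine}
\end{equation}
and $L$ is a difference operator of order at most $N$.

\begin{remark}
For the system (\ref{sys-product}), the quotient
$\Gamma_B(\Lambda)\Gamma_C(\Lambda)^{-1}$ of the two blocks of $W$ has $N$
quantum dilogarithms in the numerator and $N$ in the denominator. Up to
transposition and conjugation by $q^{\Delta^2/2}$, it has the form of the
initial dressing operator of the $N$-th generalized conifold
\cite[Proposition 1]{Tak}. The relation (\ref{intertwine}) corresponds to
\cite[Lemma 1]{Tak}.
\end{remark}

We want to refute the hypothesis that $G_1(1)$ and $G_2(1)$ are linearly
dependent over $\QQ$. This hypothesis means that
\begin{equation}
 G(1)=\omega v_0\quad\text{for some } v_0\in\ZZ^2
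 \text{ and some real }\omega\ne0.
 \label{hyp}
\end{equation}
We assume (\ref{hyp}) until Proposition \ref{prop:criterion}. We write $\lg$
for the logarithm to the base $|p|$. Implied constants may depend on $p$, $M$,
$G$ and $v_0$.

\begin{lemma}\label{lem:values}
For every $b\ge0$, the vector $v_b=\tp{(v_{1,b},v_{2,b})}=G(q^b)/\omega$ is
rational. There are non-zero rational numbers $\delta_b$ such that
\[
 \delta_bv_b\in\ZZ^2,\qquad \lg|\delta_b|\le(N-e)b^2/2+O(b).
\]
\end{lemma}

\begin{proof}
We have $v_{b+1}=\adj M(q^b)\,v_b/\det M(q^b)$. If $\kappa$ is a common
denominator of the $M_k$, then $\kappa p^{Nb}\adj M(q^b)$ is an integer matrix.
So we can take $\delta_b=\prod_{i<b}\kappa p^{Ni}\det M(q^i)$. The bound
follows from $\det M(q^i)=O(|q|^{ei})$.
\end{proof}

Since $\Lambda S=Sq^\Delta$, we have $G_j(\Lambda)S=SG_j(q^\Delta)$.
The matrix $V=(q^{ib}v_{j,b})_{(j,i),\,b}$ therefore has the two factorizations
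\begin{equation}
 V=\omega^{-1}WS
  =\begin{pmatrix}S\diag(v_{1,0},v_{1,1},\ldots)\\
                  S\diag(v_{2,0},v_{2,1},\ldots)\end{pmatrix}.
 \label{two}
\end{equation}
The first will control the size of minors, and the second their divisibility.

\section{Non-vanishing of minors}

Put $\mu=N+\nu$. The finite order of $L$ gives the following zero estimate.

\begin{lemma}\label{lem:zero}
Let $A=(A_1,A_2)\ne0$ be a pair of polynomials over $\QQ$ of degree less than
$h$, and let $m,l\ge0$. Suppose that $E=AG$ vanishes to order at least $m$ at
$0$, and vanishes at $q^b$ for $0\le b<l$. Then $m+l<2h+\mu$.
\end{lemma}

\begin{proof}
By (\ref{system}),
\[
 \begin{pmatrix}A(x)M(x)\\A(qx)\end{pmatrix}G(qx)
 =\begin{pmatrix}E(x)\\E(qx)\end{pmatrix}.
\]
Let $D(x)$ be the determinant of the $2\times2$ matrix on the left. Its degree
is at most $2h-2+N$. Recall that $G(0)\ne0$ and $G(q^{b+1})\ne0$. By Cramer's
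rule, $D$ vanishes to order at least $m$ at $0$, and vanishes at $q^b$ for
$0\le b<l-1$. If $D\ne0$, this gives $m+l\le2h-1+N$, and we are done.

Suppose that $D=0$. Write $A=aA_0$, where $a$ is a polynomial and the entries
of $A_0$ are coprime. Then
\[
 A_0(x)M(x)=\rho(x)A_0(qx)
\]
for a rational function $\rho$. It is a polynomial, because the entries of
$A_0(qx)$ are coprime. The entire function $E_0=A_0G$ is non-zero by
admissibility, and it satisfies $E_0(x)=\rho(x)E_0(qx)$.

Since $A_0(q^b)\ne0$ and $M(q^b)$ is invertible, $\rho(q^b)\ne0$ for $b\ge0$.
A zero of $E_0$ at $q^b$ would thus give zeros at all higher powers of $q$,
which is impossible. If $k$ is the order of $E_0$ at $0$, then $\rho(0)=p^k$.
This is an eigenvalue of $M_0$, because $A_0(0)\ne0$. Hence $k\le\nu$.
Counting the zeros of $E=aE_0$, we find $m+l\le\deg a+\nu<h+\nu$.
\end{proof}

Let $W^h$ and $V^h$ be the submatrices of $W$ and $V$ formed by the $2h$ rows
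$(j,i)$ with $i<h$. A subscript will indicate a set of columns, and $[0,m)$
stands for $\{0,\ldots,m-1\}$.

\begin{proposition}\label{prop:minor}
Let $m\ge1$, $l\ge2\mu$ and $m+l=2h$. There is a set $J\subset[0,l+\mu)$ of $l$
elements such that the rational number
\begin{equation}
 \tau=\det\bigl(W^h_{[0,m)}\ \big|\ V^h_J\bigr)
\end{equation}
is non-zero.
\end{proposition}

\begin{proof}
We first show that the $m$ columns of $W^h_{[0,m)}$ are independent.
Let $\calO_h$ be the set of orders at $0$ of the functions $AG$, where $A\ne0$
has degree less than $h$. The map $A\mapsto AG$ is injective, so $\calO_h$ has
$2h$ elements. It contains $0$, and it lies in $[0,2h+\mu)$ by Lemma
\ref{lem:zero}. Thus it misses exactly $\mu$ elements of this interval.

Apply this to $h-\mu$ in place of $h$. For every $n<m\le2(h-\mu)$, one of the
numbers $n-k$ with $0\le k\le\mu$ belongs to $\calO_{h-\mu}$. Multiplying the
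corresponding $A$ by $x^k$, we see that $n\in\calO_h$. Hence $W^h_{[0,m)}$ has
rank $m$.

The matrix $\bigl(W^h_{[0,m)}\,|\,V^h_{[0,l+\mu)}\bigr)$ has rank $2h$, since a
non-zero vector in its left kernel would contradict Lemma \ref{lem:zero}. We
can therefore complete its first $m$ columns to a basis by $l$ of the other
columns.
\end{proof}

The elements $b_0<\cdots<b_{l-1}$ of $J$ satisfy $k\le b_k\le k+\mu$.
Consequently,
\begin{equation}
 \sum_{b\in J}b=\frac{l^2}{2}+O(l),\qquad
 \sum_{b\in J}b^2=\frac{l^3}{3}+O(l^2).
 \label{sums}
\end{equation}

\section{Upper and lower bounds of minors}

We begin with the first factorization in (\ref{two}).

\begin{proposition}\label{prop:upper}
The minor $\tau$ satisfies
\begin{equation}
 \lg|\tau|\le-\frac{h^3}{3N}-\frac{ml^2}{2}-\frac{l^3}{6}+O(h^2).
 \label{upper}
\end{equation}
\end{proposition}

\begin{proof}
Expand the last $l$ columns by $V=\omega^{-1}WS$. The series involved converge
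absolutely, and the Cauchy--Binet formula gives
\[
 \omega^l\tau=\sum\det W^h_{\{n_0,\ldots,n_{2h-1}\}}\,
 \det\bigl(q^{n_kb}\bigr)_{m\le k<2h,\ b\in J}.
\]
The sum runs over all $n_0<\cdots<n_{2h-1}$ with $n_k=k$ for $k<m$.
Write $n_k=k+u_k$ with $u_k\ge0$.

Since $n_k\ge k$ and $b_k\ge k$, the rearrangement inequality shows that each
term of the second determinant is $\pm q^s$ with
\[
 s\ge\sum_{k=0}^{l-1}(m+k)(l-1-k)=\frac{ml^2}{2}+\frac{l^3}{6}+O(h^2).
\]

Each term of the first determinant is a product $\pm\prod_kg_{j_k,n_k-i_k}$, in
which the $i_k$ run twice through $[0,h)$. Again by rearrangement,
\[
 \sum_k(n_k-i_k)^2\ge\sum_k\bigl(n_k-\lfloor k/2\rfloor\bigr)^2
 \ge\sum_{k=0}^{2h-1}\Bigl(\frac{k^2}{4}+u_k^2\Bigr)
 =\frac{2h^3}{3}+O(h^2)+\sum_ku_k^2.
\]
By Lemma \ref{lem:decay}, the absolute value of the term is at most
\[
 |q|^{h^3/3N+O(h^2)}\prod_kK^{u_k}|q|^{u_k^2/2N}.
\]
The series $\sum_{u\ge0}K^u|q|^{u^2/2N}$ converges, so the summation over the
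$u_k$ contributes a factor $|p|^{O(h)}$. The numbers $(2h)!$ and $l!$ of terms
in the two determinants are absorbed in the error as well.
\end{proof}

We now turn to the second factorization. For a finite set $I$ of non-negative
integers, let
\[
 \Pi(I)=\prod_{b,b'\in I,\ b<b'}(p^{b'}-p^b).
\]
Note also that $\lg|(p;p)_n|=n^2/2+O(n)$.

\begin{lemma}\label{lem:vandermonde}
For even $l$ there is a non-zero integer $Z_l$, with $\lg|Z_l|=l^3/8+O(l^2)$,
that divides $\Pi(J_1)\Pi(J_2)$ for all disjoint sets $J_1,J_2$ with
$|J_1|+|J_2|=l$.
\end{lemma}

\begin{proof}
Put
\[
 Z_l=p^\lambda\prod_{n<l/2}(p;p)_n^2,\qquad
 \lambda=\sum_{u=1}^{l-1}\lfloor(u-1)^2/4\rfloor.
\]
Then $\lg|Z_l|=l^3/12+l^3/24+O(l^2)$, as required. To prove the divisibility,
regard $p$ as an indeterminate. Up to sign, both $Z_l$ and $\Pi(J_1)\Pi(J_2)$
are products of a power of $p$ and of cyclotomic polynomials. It is enough to
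compare the exponents.

The exponent of $p$ in $\Pi(J_1)\Pi(J_2)$ is the sum, over $k\ge1$, of the
number of pairs $k\le b<b'$ that lie in the same $J_j$. At least $u=l-k$
elements of $J_1\cup J_2$ are $\ge k$. If $u$ objects are put into two boxes,
at least $\lfloor(u-1)^2/4\rfloor$ pairs share a box. So the exponent is at
least $\lambda$.

The exponent of the $d$-th cyclotomic polynomial is the number of pairs that
lie in the same $J_j$ and in the same class modulo $d$. This counts the pairs
sharing a box when $l$ objects are put into $2d$ boxes. It is smallest when the
numbers of objects in the boxes differ by at most one. Two copies of $[0,l/2)$
give such a distribution, and the resulting number is the exponent in $Z_l$.
\end{proof}

Multiply the column $b$ of $V^h_J$ by $\delta_bp^{(h-1)b}$. Its entries become
the integers $(p^b)^{h-1-i}\,\delta_bv_{j,b}$. Take an $l\times l$ minor of the
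new matrix and expand it along the rows with $j=1$. The result is a sum, over
splittings $J=J_1\sqcup J_2$, of integer multiples of products of two
alternants in the variables $p^b$, one for $b\in J_1$ and one for $b\in J_2$.
These alternants are divisible by $\Pi(J_1)$ and $\Pi(J_2)$. By Lemma
\ref{lem:vandermonde}, the minor is divisible by $Z_l$ when $l$ is even.

It remains to account for the first $m$ columns. We say that $W$ has
\emph{denominator exponent} $\gamma$ if, for each $m$, there is a non-zero
integer $d_m$ with
\[
 \lg|d_m|\le\gamma m^3+O(m^2)
\]
whose product with every $m\times m$ minor of $W_{[0,m)}$ is an integer. This
notion does not depend on (\ref{hyp}).

Laplace expansion of $\tau$ along the first $m$ columns now shows that
\[
 d_m\,\tau\prod_{b\in J}\delta_bp^{(h-1)b}\in Z_l\,\ZZ.
\]
The left hand side is non-zero. Lemma \ref{lem:values} and (\ref{sums})
therefore give
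\begin{equation}
 \lg|\tau|\ge\frac{l^3}{8}-\frac{hl^2}{2}-\frac{(N-e)l^3}{6}-\gamma m^3-O(h^2).
 \label{lower}
\end{equation}
Comparing the two bounds, we arrive at the following criterion.

\begin{proposition}\label{prop:criterion}
Let $G$ be admissible, and let $W$ have denominator exponent $\gamma$. Suppose
that
\begin{equation}
 \frac{(1+t)^3}{N}+6t+1>4(N-e)+24\gamma t^3
 \label{criterion}
\end{equation}
for some rational $t>0$. Then $G_1(1)$ and $G_2(1)$ are linearly independent
over $\QQ$.
\end{proposition}

\begin{proof}
Assume (\ref{hyp}). Let $l\to\infty$ through even integers for which $m=tl$ is
an even integer, and put $h=(1+t)l/2$. Multiply (\ref{lower}) and (\ref{upper})
by $24/l^3$ and pass to the limit. We obtain
\[
 3-6(1+t)-4(N-e)-24\gamma t^3\le-\frac{(1+t)^3}{N}-12t-4,
\]
which contradicts (\ref{criterion}).
\end{proof}

\section{Denominators of dressing matrices}

We now calculate denominator exponents. In cases (b) and (c) below, it is
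essential to estimate the minors as a whole. Clearing the denominators column
by column would not be enough.

\begin{lemma}\label{lem:gamma}
The dressing matrix of an admissible solution has the denominator exponent
\begin{itemize}
\item[(a)] $\gamma=1/3$ if $N=1$;
\item[(b)] $\gamma=1/8$ if $M_0$ is the unit matrix;
\item[(c)] $\gamma=1/(12e)$ for the system (\ref{sys-series}) with $e\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\kappa$ be a common denominator of the $M_k$ and of $g_0,\ldots,g_\nu$.

(a) For $n>\nu$, (\ref{recursion}) gives
\[
 \kappa^2\det(p^n-M_0)\,g_n=\kappa^2\adj(p^n-M_0)\,pM_1g_{n-1}.
\]
The scalar on the left is a non-zero integer, and the matrix on the right is
integral. Hence
\[
 \epsilon_n=\kappa\prod_{\nu<k\le n}\kappa^2\det(p^k-M_0)
\]
is a common denominator of $g_0,\ldots,g_n$, that is, of the column $n$ of $W$.
Since $\lg|\epsilon_n|\le n^2+O(n+1)$, we can take $d_m=\prod_{n<m}\epsilon_n$.

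(b) Induction on (\ref{recursion}) shows that
$\kappa^{n+1}(p;p)_ng_n\in\ZZ^2$. Gaussian binomial coefficients are integers,
so
\[
 g_{j,n-i}\in\frac{(p;p)_i}{\kappa^m(p;p)_n}\,\ZZ\qquad(n<m).
\]
Consider an $m\times m$ minor with rows $(j_k,i_k)$, numbered so that
$i_0\le\cdots\le i_{m-1}$. It is an integer multiple of
$\kappa^{-m^2}\prod_{k<m}(p;p)_{i_k}/(p;p)_k$. No value occurs more than twice
among the $i_k$. Thus $i_k\ge\lfloor k/2\rfloor$, and
$(p;p)_{\lfloor k/2\rfloor}$ divides $(p;p)_{i_k}$. We can therefore take
\[
 d_m=\kappa^{m^2}\prod_{k<m}\frac{(p;p)_k}{(p;p)_{\lfloor k/2\rfloor}},
 \qquad \lg|d_m|=\frac{m^3}{6}-\frac{m^3}{24}+O(m^2).
\]

(c) Let $f_n,B_n,C_n,H_n$ be the coefficients of $x^n$ in $F,B,C,H$.
By (\ref{F-eq}),
\[
 f_n=H_n-\sum_{k=1}^nC_kf_{n-k}+\sum_{k=e}^nB_kq^{n-k}f_{n-k}.
\]
For $e\le k\le n$ we have $(n-k)^2+2e(n-k)\le n^2$. It follows by induction that
\begin{equation}
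 \kappa^{n+1}p^{\lfloor n^2/2e\rfloor}f_n\in\ZZ.
 \label{f-denominator}
\end{equation}
The dressing matrix factorizes as
\[
 W=\begin{pmatrix}F(\Lambda)\\1\end{pmatrix}\Gamma_C(\Lambda).
\]
The last factor is upper triangular with unit diagonal. Removing it does not
change the $m\times m$ minors of $W_{[0,m)}$. Each of these minors is therefore
$0$, $\pm1$, or, up to sign, a minor of $(f_{n-i})_{0\le i,n<m}$.

Write $y_+=\max(y,0)$. For $n\ge i$ we have $n-i\le(n-m/2)_++(m/2-i)_+$, and so
\[
 (n-i)^2\le2(n-m/2)_+^2+2(m/2-i)_+^2.
\]
A term of a minor uses each $n$ and each $i$ at most once. Hence the sum of
$(n-i)^2$ over the factors of a non-zero term is at most $m^3/6+O(m^2)$. By
(\ref{f-denominator}), we can take $d_m=\kappa^{m^2}p^s$ with
$s=m^3/12e+O(m^2)$.
\end{proof}

\begin{proposition}\label{prop:cases}
For an admissible solution $G$, the numbers $G_1(1)$ and $G_2(1)$ are linearly
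independent over $\QQ$ in each of the following cases:
\begin{itemize}
\item[(a)] $N=1$;
\item[(b)] $N=2$ and $M_0$ is the unit matrix;
\item[(c)] the system is (\ref{sys-series}), and $r=N-e$ satisfies
(\ref{range}).
\end{itemize}
\end{proposition}

\begin{proof}
We check (\ref{criterion}) with the exponents of Lemma \ref{lem:gamma}.

(a) Take $t=1$. The left hand side is $15$, and the right hand side is at most
$12$.

(b) Take $t=6/5$. The left hand side is $13.524$, and the right hand side is
$13.184$.

(c) If $e=0$, then (\ref{range}) forces $N=1$, and (a) applies. If $e\ge1$,
the criterion reads
\[
 6t+1-4r+\psi(e)>0,\qquad
 \psi(e)=\frac1e\left(\frac{e(1+t)^3}{e+r}-2t^3\right).
\]
For $r\le1$ it holds with $t=1$, because then $\psi(e)\ge-2$.

Let $r\ge2$ and $e_0=r(r-1)/2$. The expression in parentheses increases with
$e$, so $\psi(e)\ge\min(0,\psi(e_0))$ for $e\ge e_0$. It is thus enough to find
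$t$ for which both
\[
 6t+1-4r\qquad\text{and}\qquad 6t+1-4r+\psi(e_0)
\]
are positive. For $r=2$ and $t=4/3$, these numbers are $1$ and $40/81$.
For $r\ge3$ and $t=r-1$, they are $2r-5$ and $(r^2-r-4)/(r^2+r)$.
\end{proof}

\section{Conclusion}

It remains to apply Proposition \ref{prop:cases} to the three systems of
Section 2. Recall that $1/q=p$ is an integer with $|p|\ge2$. The first theorem
answers Zudilin's question for the series (\ref{Zudilin}), which has $r=e=1$,
and for the whole range (\ref{range}).

\begin{theorem}\label{thm:series}
Let $r,e\ge0$ be integers with $e\ge r(r-1)/2$ and $N=r+e\ge1$. Let $a_i,c_j$ be
rational numbers outside $\{1,p,p^2,\ldots\}$. Let $z$ be a non-zero rational
number, with $|z|<1$ if $e=0$.
\begin{itemize}
\item[(1)] The sum $\Phi(z)$ of (\ref{Phi}) is rational if and only if the
series telescopes. More generally, a rational linear combination
$\sum_{k\ge0}w_k\Phi(q^kz)$ is rational if and only if (\ref{F-series}) is a
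rational function.
\item[(2)] Suppose that all $a_i,c_j$ are non-zero, and that none of the numbers
$a_i/c_j$ and $za_1\cdots a_r/(c_1\cdots c_N)$ lies in $q^{\ZZ}$. Then
\[
 1,\ \Phi(z),\ \Phi(qz),\ \ldots,\ \Phi(q^{N-1}z)
\]
are linearly independent over $\QQ$.
\end{itemize}
\end{theorem}

\begin{proof}
If the function $F$ of (\ref{F-series}) is rational, then it belongs to
$\QQ(x)$, and $F(1)\in\QQ$. Otherwise, after the reduction to $\deg H\le N$, the
solution (\ref{sys-series}) is admissible. Proposition \ref{prop:cases}(c) then
shows that $F(1)$ is irrational. In view of (\ref{F(1)}), this proves (1).
Part (2) follows from (1) and Lemma \ref{lem:A1} in Appendix A.
\end{proof}

\begin{theorem}\label{thm:product}
Let $B,C\in\QQ[x]$ have degree at most two. Suppose that $B(0)=C(0)=1$ and that
$B(q^n)C(q^n)\ne0$ for $n\ge0$. Then $\prod_{n\ge0}B(q^n)/C(q^n)$ is rational if
and only if $B(x)/C(x)=Y(x)/Y(qx)$ for some $Y\in\QQ(x)$.
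\end{theorem}

\begin{proof}
Suppose that $Y$ exists. It has order zero at $0$, because $B(0)=C(0)$. Then
$\Gamma_B/\Gamma_C=Y/Y(0)$, and the product is rational. If no such $Y$ exists,
then $\Gamma_B/\Gamma_C\notin\QQ(x)$. Hence (\ref{sys-product}) is admissible,
and Proposition \ref{prop:cases}(b) applies.
\end{proof}

\begin{theorem}\label{thm:Heine}
Let $a_1,a_2,c,z$ be non-zero rational numbers with $|z|<1$. Suppose that none
of $a_1,a_2,c/a_1,c/a_2$ lies in $q^{\ZZ}$, and that $cq^n\ne1$ and
$a_1a_2zq^{n+1}\ne c$ for all $n\ge0$. Then ${}_2\phi_1(a_1,a_2;c;q,z)$ and
${}_2\phi_1(a_1,a_2;c;q,qz)$ are linearly independent over $\QQ$.
\end{theorem}

\begin{proof}
For the system (\ref{sys-Heine}), the hypotheses give $\det M(q^b)\ne0$ for
$b\ge0$. By Lemma \ref{lem:A2}, the solution is admissible. Apply Proposition
\ref{prop:cases}(a).
\end{proof}

Three comments on the scope of these results are in order.

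\paragraph{1.}
Theorem \ref{thm:product} fails in degree three, for every $q$. Take
$B(x)=(1+qx)(1-qx^2)$ and $C=1$. A non-constant polynomial is not of the form
$Y(x)/Y(qx)$, since that quotient is bounded at infinity. However, Euler's
identity gives
\[
 \prod_{n=0}^\infty B(q^n)=\prod_{n=1}^\infty(1+q^n)(1-q^{2n-1})=1.
\]
The bound $N=2$ in Proposition \ref{prop:cases}(b) is therefore exact.

\paragraph{2.}
Theorem \ref{thm:product} covers the quotients
$(a;q)_\infty(b;q)_\infty/\bigl((c;q)_\infty(d;q)_\infty\bigr)$ with rational
parameters. Among them are the value of the $q$-Gauss sum and the quotient of
the values of Jacobi's theta function at two rational points. Proposition
\ref{prop:cases}(b) does not require $M$ to be diagonal. It applies equally to
the non-commutative products $M(1)M(q)M(q^2)\cdots$ of quadratic matrix
polynomials with $M(0)=1$.

\paragraph{3.}
We do not claim that (\ref{range}) is the true boundary for series. The first
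case outside it is $r=2$, $e=0$, which contains the individual values of
Heine's series. Our estimates do not reach this case. Theorem \ref{thm:Heine}
shows that at least one of $\phi(z)$ and $\phi(qz)$ is irrational, but it does
not decide which.

\appendix

\section{Exclusion of rational solutions}

Both lemmas are of a standard kind. The first follows the reasoning of Gosper's
summation algorithm. The second is the usual irreducibility condition for
Heine's equation.

\begin{lemma}\label{lem:A1}
Under the hypotheses of Theorem \ref{thm:series}(2), the function
(\ref{F-series}) is not rational if $w\ne0$ and $\deg w<N$.
\end{lemma}

\begin{proof}
Let $B,C$ be as in (\ref{BC-Phi}), and suppose that $F$ is rational. It is
regular at $0$ and satisfies
\[
 C(x)\bigl(F(x)-w(x)\bigr)=B(x)F(qx).
\]
Suppose that $F$ has a pole $x_0$. Among its poles in $x_0q^{\ZZ}$, the one of
smallest modulus is a zero of $C$. If $x_1$ is the one of largest modulus, then
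$px_1$ is a zero of $B$. This gives $a_i/c_j\in q^{\ZZ}$ for some $i,j$, which
is excluded. So $F$ is a polynomial, and $F\ne0$ because $w\ne0$.

Since $B$ and $C$ are coprime, $F(qx)=C(x)u(x)$ for a polynomial $u\ne0$. Hence
\[
 w(x)=C(px)u(px)-B(x)u(x).
\]
Both terms on the right have degree $N+\deg u$. Their leading coefficients are
different, because $za_1\cdots a_r/(c_1\cdots c_N)\notin q^{\ZZ}$. Thus
$\deg w\ge N$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:A2}
Under the hypotheses of Theorem \ref{thm:Heine}, the components of the solution
$G$ in (\ref{sys-Heine}) are linearly independent over $\QQ(x)$.
\end{lemma}

\begin{proof}
Otherwise $G=gu$, where $u$ is a column of two coprime polynomials and $g$ is
an entire function with $g(0)\ne0$. Then
\[
 M(x)u(qx)=\rho(x)u(x),\qquad \rho(x)=g(x)/g(qx).
\]
By coprimality, $\rho$ is a polynomial, and $\rho(0)=1$. Multiplication by
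$\adj M$ shows that $\rho$ divides $\det M=(1-zx)(pc-a_1a_2zx)$.

The eigenvalues of $M_1$ are $-a_1z$ and $-a_2z$, and both are non-zero.
Comparing the terms of highest degree, we find $\rho(x)=1-q^ka_izx$, where
$k=\deg u$ and $i\in\{1,2\}$. Therefore $q^ka_i=1$ or $q^ka_i=qa_1a_2/c$.
In either case one of $a_1,a_2,c/a_1,c/a_2$ lies in $q^{\ZZ}$, which is
excluded.
\end{proof}

\end{document}
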